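\documentstyle[prl,aps]{revtex}
\begin{document}
\draft
\title{Exact threshold for surface superconductivity in UPt$_3$ with an anisotropically suppressed order parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Surface superconductivity in UPt$_3$ has been explained by the suppression of one of the two order parameter components at the surface, in a calculation limited to weak gradient mixing of the components. For a field along the hexagonal axis we treat the mixing to all orders. Without symmetry breaking terms we obtain an exact equation for $H_{c_3}$ and an explicit formula for the largest surface pair breaking that surface superconductivity can survive. This threshold is generically finite. Beyond a critical curve in the plane of the gradient coefficients it vanishes, and even a specular surface has $H_{c_3}=H_{c_2}$. With symmetry breaking terms we determine when the threshold is infinite. For one sign of the mixing, surface superconductivity occurs even when the suppressed component has the higher transition temperature.
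\end{abstract}

The hexagonal metal UPt$_3$ has several superconducting phases. In the $E$-REP models they arise from a two component order parameter whose degeneracy is lifted by a weak antiferromagnetic moment \cite{mac89,hes89,sau94}. A surface treats the two components differently. If it is a specular mirror plane, the component that is odd under the reflection vanishes there while the even one is free \cite{sam95,bar95}. The surface critical field $H_{c_3}$, which equals $1.695H_{c_2}$ in an ordinary superconductor \cite{stj63}, is therefore sensitive to the pairing symmetry.

Keller {\it et al.} \cite{kel94} observed surface superconductivity on the prism facets of a UPt$_3$ whisker, with fields both in the basal plane and along $\vec{c}$. Agterberg and Walker \cite{agt95} accounted for the basal plane data by suppressing one component completely and giving the other a small surface energy $g$. They worked to first order in the mixing parameter $\lambda=(\kappa_2+\kappa_3)/2\kappa_1$, and their formula for $H_{c_3}$ at $g\ne0$ is written for $\lambda=0$. The problem is then that of a single component, for which no finite $g$ removes surface superconductivity entirely \cite{kac06}, although a diffuse surface makes it very weak \cite{agt96}.

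For $\vec{H}\parallel\vec{c}$ the mixing couples the components directly. Samokhin \cite{sam95} studied this field direction for different orientations of the surface normal (we rely on the account of his work in Ref.~\cite{che95}). Chen and Garg \cite{che95} computed $H_{c_3}$ numerically on specular facets for one set of gradient coefficients. They found $H_{c_3}=H_{c_2}$ when the suppressed component has the higher transition temperature.

In this article we keep the free energy and surface conditions of Ref.~\cite{agt95}, take $\vec{H}\parallel\vec{c}$, and make no expansion in $\lambda$. We first reduce the existence of surface superconductivity to a threshold condition on $g$. For the model without symmetry breaking we then find (i) $H_{c_3}$, (ii) the threshold, and (iii) all gradient coefficients for which a specular facet has no surface superconductivity. Finally we restore the symmetry breaking terms and find (iv) when the threshold is infinite. We do not treat basal plane fields at finite $\lambda$.

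Let the superconductor fill $y>0$, with $z$ along $\vec{c}$. The quadratic free energy density is
\begin{eqnarray}
F&=&\alpha_0(T-T_c)|\vec{\eta}|^2-\gamma(|\eta_x|^2-|\eta_y|^2)
+\kappa_1(1+\delta_1)|D_i\eta_x|^2+\kappa_1(1-\delta_1)|D_i\eta_y|^2\nonumber\\
&&+\kappa_2|D_i\eta_i|^2+\kappa_3(D_i\eta_j)(D_j\eta_i)^*
+\kappa_4^+|D_z\eta_x|^2+\kappa_4^-|D_z\eta_y|^2 ,
\end{eqnarray}
where $\vec{D}=\vec{\partial}-(2ie/\hbar c)\vec{A}$, the indices $i,j$ run over $x,y$, and $\kappa_4^\pm>0$. At the surface $\eta_y=0$, and there is an energy $g|\eta_x|^2$ per unit area with $g\ge0$. A specular facet has $g=0$. With $\ell=(\hbar c/2|e|H)^{1/2}$ and $K=\kappa_1+(\kappa_2+\kappa_3)/2$ we define
\begin{equation}
u=\frac{\kappa_2+\kappa_3}{2K}=\frac{\lambda}{1+\lambda},\quad
v=\frac{\kappa_2-\kappa_3}{2K},\quad
\delta=\frac{\kappa_1\delta_1}{K},\quad
\tilde\gamma=\frac{\gamma\ell^2}{K},\quad
G=\frac{g\ell}{K},\quad w=1-u^2 .
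\end{equation}
We assume $K>0$ and $|u|+|\delta|<1$.

Variation along $z$ only raises the energy. We may therefore put $(\eta_x,\eta_y)=e^{ikx}(p,is)$ and use a Landau gauge in which $-i\ell D_x=t=y/\ell+t_0$. Reversing the field only changes the sign of $s$. The wall position $t_0=k\ell$ is a free parameter, and $s(t_0)=0$. The coefficients below are real, so $\psi=(p,s)$ may be taken real. After one integration by parts, the energy apart from the $\alpha_0$ term is $Q+Gp(t_0)^2$ in units of $K/\ell^2$, where
\begin{equation}
Q=\int_{t_0}^\infty\!\Big[(1+u)(tp+s')^2+(1-u)(ts+p')^2+2(1-v)ps
+\delta(p'^2+t^2p^2-s'^2-t^2s^2)-\tilde\gamma(p^2-s^2)\Big]dt .
\label{Q}
\end{equation}
If the suppressed component is instead the tangential one, as in the labeling of Ref.~\cite{agt95}, interchanging $p$ and $s$ restores this form with $u\to-u$. Both signs of $u$ are thus needed. The eigenvalue equations are
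\begin{eqnarray}
-a_pp''+(1+u+\delta)t^2p+2uts'+(u-v)s&=&(\epsilon+\tilde\gamma)p,\nonumber\\
-a_ss''+(1-u-\delta)t^2s-2utp'-(u+v)p&=&(\epsilon-\tilde\gamma)s,
\label{EL}
\end{eqnarray}
with $a_p=1-u+\delta$ and $a_s=1+u-\delta$. At the wall $a_pp'=Gp$.

Let $E$ be the lowest eigenvalue on the whole line, and let $\Theta$ be the infimum over $t_0$ of the lowest eigenvalue on the half line. Taking $t_0\to-\infty$ shows that $\Theta\le E$. At a given field, the surface orders above the bulk transition temperature by
\begin{equation}
\Delta T(H)=\frac{K}{\alpha_0\ell^2}(E-\Theta).
\end{equation}
This is the quantity compared with experiment in Ref.~\cite{agt95}. By surface superconductivity we mean $\Delta T>0$. For $g=\gamma=0$ and $\Theta>0$ one has $H_{c_3}/H_{c_2}=E/\Theta$.

To decide whether $\Delta T>0$, note first that
\begin{equation}
Q\ge(1-|u|-|\delta|)\int_{t_0}^\infty(|\psi'|^2+t^2|\psi|^2)\,dt-{\rm const}\,\|\psi\|^2 ,
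\label{coer}
\end{equation}
so the spectrum is discrete for each $t_0$. A function with $\psi(t_0)=0$, continued by zero, is a bulk trial function. It cannot be a bulk ground state, because a solution of Eq.~\ref{EL} that vanishes on a half line vanishes everywhere. The problem with both components zero at the wall therefore has its lowest eigenvalue strictly above $E$. It follows that for $\epsilon\le E$ there is exactly one decaying solution with given $\psi(t_0)$, and that it minimizes $Q-\epsilon\|\psi\|^2$ for these boundary values.

For the decaying solution with $s(t_0)=0$ define
\begin{equation}
W_\epsilon(t_0)=a_p\,p'(t_0)/p(t_0),\qquad W=W_E .
\end{equation}
Integration by parts gives $Q-\epsilon\|\psi\|^2=-W_\epsilon\,p(t_0)^2$. Hence
\begin{equation}
\Delta T>0\quad\Longleftrightarrow\quad G<G_c\equiv\sup_{t_0}W(t_0).
\label{crit}
\end{equation}
The function $W$ is continuous, and Eq.~\ref{coer} shows that it is negative for large positive $t_0$. Whether $G_c$ is finite is thus decided at $t_0\to-\infty$.

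We now set $\gamma=\delta=0$, as is appropriate at pressures that destroy the antiferromagnetism \cite{hay92}. Put $h=(p+s)/\sqrt2$, $f=(p-s)/\sqrt2$ and $L=(t+\partial_t)/\sqrt2$. The integrand of Eq.~\ref{Q} becomes
\begin{equation}
2(Lh)^2+2(L^\dagger f)^2+4u(Lh)(L^\dagger f)+(1-v)(h^2-f^2).
\label{Qhf}
\end{equation}
The parabolic cylinder functions ${\cal D}_\nu={\cal D}_\nu(\sqrt2\,t)$ decay at $+\infty$ and satisfy $L{\cal D}_\nu=\nu{\cal D}_{\nu-1}$ and $L^\dagger{\cal D}_\nu={\cal D}_{\nu+1}$. Consequently $(f,h)=(c_f{\cal D}_{m-1},c_h{\cal D}_{m+1})$ is a solution when
\begin{equation}
(2m-1+v-\epsilon)c_f+2um(m+1)c_h=0,\qquad 2uc_f+(2m+3-v-\epsilon)c_h=0 .
\label{amp}
\end{equation}
This requires
\begin{equation}
(2m-1+v-\epsilon)(2m+3-v-\epsilon)=4u^2m(m+1).
\label{quad}
\end{equation}
Integer $m$ gives the known bulk levels \cite{luk95}, the lowest of which is
\begin{equation}
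E=\left\{\begin{array}{ll}1-v,& v\ge u^2,\\[2pt] 3-\sqrt{(2-v)^2+8u^2},\quad& v<u^2 .\end{array}\right.
\end{equation}
We assume that both of these expressions are positive, so that $H_{c_2}$ is finite. Then $\mu\equiv1-E/w$ lies in $[0,1)$, and it vanishes only for $v=u^2$.

Equation~\ref{Qhf} shows that all eigenvalues exceed $v-1$. For $v-1<\epsilon\le E$, Eq.~\ref{quad} has real roots $m_1,m_2$ of opposite sign, with $m_1+m_2=\epsilon/w-1$. The corresponding solutions are independent, so they span the decaying solutions. For each of them define
\begin{equation}
S_j=h_j-f_j,\qquad P_j=h_j+f_j,\qquad N_j=Lh_j-L^\dagger f_j=[(m_j+1)c_{h,j}-c_{f,j}]{\cal D}_{m_j}.
\end{equation}
These are $\sqrt2\,s$, $\sqrt2\,p$ and $ts+p'$. Forming the combination with $s(t_0)=0$ gives the first result.

(i) {\it For all $u$, $v$ and $g$, $\Theta$ is the infimum of $E$ and of those $\epsilon\in(v-1,E)$ for which}
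\begin{equation}
W_\epsilon(t_0)=\sqrt2\,(1-u)\,\frac{S_2N_1-S_1N_2}{S_2P_1-S_1P_2}\bigg|_{t_0}=G
\label{sec}
\end{equation}
{\it has a real solution $t_0$.}

The denominator is proportional to the determinant of the boundary values, so it never vanishes. For $u=v=0$, Eq.~\ref{sec} reduces to the condition $p'=Gp$ on $p={\cal D}_{(\epsilon-1)/2}$, which is the problem solved in Ref.~\cite{agt95}.

At $\epsilon=E$ one of the two solutions is elementary, and the other can be expressed through a single function. With $x=-\sqrt2\,t_0$, let
\begin{equation}
\rho(x)=\frac{\mu{\cal D}_{-\mu-1}(-x)}{{\cal D}_{-\mu}(-x)}
=\frac{\int_0^\infty\tau^{\mu}e^{x\tau-\tau^2/2}d\tau}{\int_0^\infty\tau^{\mu-1}e^{x\tau-\tau^2/2}d\tau},
\end{equation}
and let $\rho=0$ for $\mu=0$. For $\mu>0$, $\rho$ is the mean of $\tau$ with a positive weight. The derivative $\rho'$ is the variance of $\tau$, and $\partial_\mu\rho$ is the covariance of $\tau$ and $\ln\tau$, so both are positive. Integration by parts and Laplace's method give
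\begin{equation}
\rho'=\mu+x\rho-\rho^2,\qquad \rho=x-(1-\mu)/x+O(x^{-3})\quad(x\to+\infty).
\label{ric}
\end{equation}

For $v\ge u^2$ the roots are $-1$ and $n=1-\mu$. The solutions are $(f,h)=(0,{\cal D}_0)$ and $((n+1){\cal D}_{n-1},-u{\cal D}_{n+1})$, and Eq.~\ref{sec} gives $W=-w{\cal D}_n/(\sqrt2\,{\cal D}_{n-1})$. By the recurrence ${\cal D}_{\nu+1}=-x{\cal D}_\nu-\nu{\cal D}_{\nu-1}$ this is
\begin{equation}
W=\frac{w}{\sqrt2}\,[x-\rho(x)] .
\label{W1}
\end{equation}

For $v<u^2$ the roots are $1$ and $-1-\mu$. Define
\begin{equation}
a=5-v-E>4,\qquad b=3+2\mu-v+E=a-2u^2(1-\mu).
\end{equation}
The solutions are $(f,h)=(a{\cal D}_0,-2u{\cal D}_2)$ and $(2u\mu(1+\mu){\cal D}_{-\mu-2},b{\cal D}_{-\mu})$. Dividing them by ${\cal D}_0$ and $\mu{\cal D}_{-\mu-1}$ respectively, we have at the wall
\begin{equation}
\begin{array}{lll}
f_1=a,& h_1=-2u(x^2-1),\quad& N_1=(a+4u)x,\\[2pt]
f_2=2u(x+\mu/\rho),\quad& h_2=b/\rho,& N_2=-(b+2u+2u\mu).
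\end{array}
\end{equation}
Substitution in Eq.~\ref{sec} yields
\begin{equation}
W=\frac{1-u}{\sqrt2}\;\frac{C_0x-(C_1x^2+C_2)\rho(x)}{ab+4u^2(x^2-1)[\mu+x\rho(x)]},
\label{W2}
\end{equation}
where
\begin{equation}
C_0=(a+4u)(b-2u\mu),\quad C_1=2u(a+b+6u+2u\mu),\quad C_2=(a-2u)(b+2u+2u\mu).
\end{equation}
The denominator never vanishes and is positive at $x=1$, so it is positive everywhere. For $u=0$, Eq.~\ref{W2} reduces to Eq.~\ref{W1}. In both equations $W\to0$ as $x\to+\infty$ provided $\mu>0$. We have therefore shown the following.

(ii) {\it The threshold $G_c$ is the supremum over $x$ of Eq.~\ref{W1} for $v\ge u^2$, and of Eq.~\ref{W2} for $v<u^2$. It is infinite on the curve $v=u^2$ and finite everywhere else. If $0<G_c<\infty$, surface superconductivity exists precisely for}
\begin{equation}
H>H_0=\frac{\hbar c}{2|e|}\left(\frac{g}{KG_c}\right)^2 .
\label{H0}
\end{equation}

The point $u=v=0$ lies on the exceptional curve. The survival of surface superconductivity for every $g$ in the unmixed model is thus lost under almost any mixing. The onset at $H_0$ is sharp. The supremum is attained at a finite $t_0$, and using the corresponding $\psi$ as a trial function gives $E-\Theta\ge(G_c-G)p(t_0)^2/\|\psi\|^2$. For $g>0$, therefore, $\Delta T$ rises from zero at least linearly in $H-H_0$.

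We next ask whether $G_c$ can vanish. For $u>0$ and $v<u^2$ let $A=C_1/C_0$, $B=C_2/C_0$ and $q(x)=x/(Ax^2+B)$. Let $X=x_*^2$, with $x_*>0$, be the positive root of
\begin{equation}
A(1+\mu A)X^2+(2\mu AB+A+B-1)X=B(1-\mu B).
\label{X}
\end{equation}

(iii) {\it A specular facet has no surface superconductivity if and only if $u>0$, $v<u^2$ and}
\begin{equation}
\rho(x_*)\ge q(x_*).
\label{abs}
\end{equation}
{\it For each $0<u<1$ this inequality is equivalent to $v\le v_*(u)$, where $v_*(u)$ is the unique value at which equality holds. It lies strictly between $u^2$ and the value of $v$ at which $E=0$.}

If $v\ge u^2$ or $u=0$, Eqs.~\ref{ric} and \ref{W1} show that $W>0$ for large $x$. If $v<u^2$ and $u<0$, then $S_1$ vanishes at $x=(1+a/2|u|)^{1/2}$, and there $W=(1-u)(a+4u)x/(\sqrt2\,a)>0$. In these cases $G_c>0$.

It remains to consider $u>0$ and $v<u^2$. As $v$ decreases at fixed $u$, $\mu$ increases from 0 to 1 and $a$ increases from 4. Equation~\ref{quad} at $m=1$ reads $a+8u^2/a=6-2E$, from which
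\begin{equation}
\mu=\frac{(a-4)(a-2u^2)}{2wa},\quad
b-2u\mu=\frac{(a+4u)(a-2u^2)}{(1+u)a},\quad
b+2u+2u\mu=\frac{(a-2u)(a-4u^2)}{(1-u)a}.
\label{fac}
\end{equation}
All the $C_i$ are thus positive, and
\begin{equation}
B=\frac{1+u}{1-u}\left(\frac{a-2u}{a+4u}\right)^2\frac{a-4u^2}{a-2u^2}
\end{equation}
increases with $\mu$. It equals $(2-u)^2/(4-2u^2)\ge1/2$ at $\mu=0$. It equals 1 at $\mu=1$, where $b=a$. Moreover
\begin{equation}
C_0(A+B-1)=4u[a-b+a\mu+2u(1+\mu)]>0 .
\end{equation}
Equation~\ref{X} therefore has exactly one positive root, and this root obeys $AX^2\le B$.

By Eq.~\ref{W2}, $W>0$ exactly when $x>0$ and $\rho<q$. From Eq.~\ref{ric},
\begin{equation}
(\rho-q)'=(x-\rho-q)(\rho-q)+U,\qquad U=\mu+xq-q^2-q' .
\label{diff}
\end{equation}
The quantity $(Ax^2+B)^2U$ is the left side of Eq.~\ref{X} minus the right side, evaluated at $X=x^2$. So $U<0$ for $0<x<x_*$ and $U>0$ for $x>x_*$. The product of $\rho-q$ with the positive integrating factor of Eq.~\ref{diff} thus has its minimum at $x_*$. It is negative somewhere if and only if it is negative at $x_*$. This proves the criterion in Eq.~\ref{abs}.

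To show that there is a single critical value of $v$ we need two estimates. The first is
\begin{equation}
-\partial_\mu\ln A\le1/2 .
\label{e1}
\end{equation}
Write $\dot a=da/d\mu$. Then $\dot a=2w/(1-8u^2/a^2)\le2-u^2$ and $db/d\mu=\dot a+2u^2$. Since $b\le a$, we have $\partial_\mu\ln C_1\ge\dot a/(a+4u)$. Hence
\[
-\partial_\mu\ln A\le\frac{\dot a+2u^2-2u}{b-2u\mu}.
\]
The numerator is at most $2-u^2$. By Eq.~\ref{fac} the denominator increases with $a$ and is at least $4-2u^2$. This gives Eq.~\ref{e1}.

The second estimate is
\begin{equation}
R\equiv\partial_\mu\rho>(x^2+4)^{-1/2}\qquad(x\ge0).
\label{e2}
\end{equation}
At $x=0$ we have $\rho(0)=\sqrt2\,\Gamma(\frac{\mu+1}{2})/\Gamma(\frac{\mu}{2})$, whose derivative is
\[
R(0)=\frac{\rho(0)}{\mu}\int_0^1\frac{d\tau}{1+\tau^{1/\mu}} .
\]
Both factors decrease with $\mu$, so $R(0)\ge(2/\pi)^{1/2}\ln2>1/2$. By Eq.~\ref{ric}, $R'=1-(2\rho-x)R$, and $\rho'>0$ implies $2\rho-x<(x^2+4)^{1/2}$. At a first point of equality in Eq.~\ref{e2}, $R$ would then be increasing while the right side is decreasing. This is impossible, so Eq.~\ref{e2} holds.

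Now let $\Psi(\mu)=\rho(x_*)/q(x_*)$. Wherever $\Psi=1$, Eq.~\ref{diff} gives $(\rho/q)'=0$ at $x_*$, so the variation of $x_*$ does not contribute to $d\Psi/d\mu$. Put $Y=AX+B$, so that $\rho(x_*)=x_*/Y$. Using Eqs.~\ref{e1} and \ref{e2}, $\partial_\mu B>0$ and $x_*(X+4)^{1/2}\le X+2$, we find
\begin{equation}
\frac{d\Psi}{d\mu}\ge\frac{Y}{X+2}-\frac{AX}{2Y}=\frac{2Y^2-AX^2-2AX}{2Y(X+2)}>0 .
\end{equation}
The last step follows from $2Y^2>2B^2+4ABX\ge B+2AX$ and $AX^2\le B$. Thus $\Psi$ can pass through 1 only upward. As $\mu\to0$, $\rho(1)\to0$ while $q(1)$ does not, so $\Psi<1$ by the criterion just proved. As $\mu\to1$, $x_*\to0$ and $\Psi\to\infty$. There is therefore exactly one crossing, which completes the proof of (iii).

These formulas can be evaluated by hand. One has $\rho=I'/I$, where $I=\sum c_nx^n$ with $c_0=1$, $c_1=\rho(0)$ and $c_{n+2}=(n+\mu)c_n/[(n+1)(n+2)]$. Three examples are
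\[
\begin{array}{c|cccc|l}
(u,v)&\mu&x_*&\rho(x_*)&q(x_*)&\ \mbox{specular facet}\\ \hline
(0.60,\,0)&0.411&0.692&0.640&0.653&\ H_{c_3}>H_{c_2}\\
(0.62,\,0)&0.448&0.656&0.662&0.623&\ H_{c_3}=H_{c_2}\\
(0.25,\,-0.5)&0.571&0.904&0.907&0.828&\ H_{c_3}=H_{c_2}
\end{array}
\]
The last point lies on the edge of the region $2|u|-1<v<1$ in which the gradient energy density is positive definite. By continuity, surface superconductivity is absent in part of that region as well.

For the weak coupling $E_1$ values $\kappa_1=\kappa_2=\kappa_3$, Eq.~\ref{W2} has its maximum near $x=0.9$, and $G_c\approx0.13$. Take the value $g=\alpha_0T_c\zeta_0/10$, with $\zeta_0^2=\kappa_1/\alpha_0T_c$, that was used in Ref.~\cite{agt95} to describe the whisker. Along the $H_{c_2}$ line one then has $G\approx0.052(1-T/T_c)^{-1/2}$. Surface superconductivity is absent above about $0.84T_c$, whereas without mixing it extends all the way to $T_c$.

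We now restore the symmetry breaking terms. The eigenvalues $E$ and $\Theta$ depend continuously on $\delta$ and $\tilde\gamma$, so the solution above gives the leading behavior when these are small. The finiteness of $G_c$ is more delicate, and it can be settled without assuming that $\tilde\gamma$ is small.

(iv) {\it Let $u\ne0$ and $1.04|u|+|\delta|<1$. If $\delta=0$ and $\gamma\ne0$, then $G_c$ is infinite for $u\gamma>0$ and finite for $u\gamma<0$, and it is positive whenever $u<0$. If $\delta\ne0$, then for all but countably many $\tilde\gamma$, $G_c$ is infinite for $u<0$ and finite for $u>0$.}

The proof rests on the behavior of the solutions of Eq.~\ref{EL} at $\epsilon=E$ as $t\to-\infty$. We use the following form of Levinson's theorem \cite{cod55}. Consider a system $\vec{y}\,'=(t\Lambda+\Lambda_0+\Lambda_1/t)\vec{y}$ with constant matrices. Suppose that $\Lambda$ is diagonalizable, and that the block of $\Lambda_0$ in each eigenspace of $\Lambda$ has distinct eigenvalues. Then there is a basis of solutions
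\[
e^{\sigma t^2/2+\chi t}|t|^\nu[\vec{e}+o(1)] ,
\]
where $\vec{e}$ is an eigenvector of $\Lambda$ and of the corresponding block, with eigenvalues $\sigma$ and $\chi$. (A substitution $\vec{y}\to(1+M_1/t+M_2/t^2)\vec{y}$ diagonalizes the system up to an integrable remainder.) We call these solutions tails.

For $\delta=0$ introduce $J_h=\sqrt2(Lh+uL^\dagger f)$ and $J_f=-\sqrt2(L^\dagger f+uLh)$. The equations become
\begin{equation}
\begin{array}{ll}
h'=-th+(J_h+uJ_f)/w,\quad& J_f'=-tJ_f-(1-v+E)f-\tilde\gamma h,\\[2pt]
f'=tf+(J_f+uJ_h)/w,& J_h'=tJ_h+(1-v-E)h-\tilde\gamma f,
\end{array}
\end{equation}
and $W=(J_h+J_f)/2h$ at a wall where $h=f$. With $\chi^2=-u\tilde\gamma/w$ the tails are, up to powers of $|t|$,
\begin{equation}
\begin{array}{l}
e^{-t^2/2\pm\chi t}:\quad(h,f,J_h,J_f)=(1,0,0,\pm\chi w/u),\\[2pt]
e^{+t^2/2\pm\chi t}:\quad(h,f,J_h,J_f)=(0,1,\pm\chi w/u,0).
\end{array}
\label{tail0}
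\end{equation}

If $u\gamma>0$, then $\chi$ is imaginary. In a real bulk ground state, $h$ and $J_f$ then oscillate in quadrature, while $f$ and $J_h$ are small compared with their envelope. Thus $s$ has zeros $t_j\to-\infty$, and at these zeros $|J_h+J_f|/|h|\to\infty$. The bulk state restricted to $t>t_j$ is the solution that defines $W(t_j)$, so $|W(t_j)|\to\infty$. Equation~\ref{EL} is invariant under $t\to-t$, so the bulk state may be chosen even or odd. Then $W(-t_j)=-W(t_j)$, and $G_c=\infty$.

For $\delta\ne0$ we apply the theorem to $(p,s,p'/t,s'/t)$. The tails are $(1,r)e^{-\sigma t^2/2}$ and $(1,-r)e^{\sigma t^2/2}$, again up to powers of $|t|$. Here $\sigma=1$ or $\sigma=\bar\sigma$, and
\begin{equation}
\bar\sigma^2=\frac{1-(u+\delta)^2}{1-(u-\delta)^2}\ne1,\qquad
r=\frac{\beta-a_p\sigma^2}{2u\sigma}\ne0,\qquad \beta=1+u+\delta .
\label{tail1}
\end{equation}
Denote the two rates by $\sigma_1<\sigma_2$.

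In this case, and also for $\delta=0$ with $u\gamma<0$, the four tails are ordered in size. We label them 1 (fast decay), 2 (slow decay), 3 (slow growth) and 4 (fast growth). We show in three steps that tails 2 and 4 determine $W$.

First, the bulk ground state is nondegenerate and even. In the oscillator basis the bulk problem splits into two tridiagonal chains, $h_0,f_0,h_2,f_2,\ldots$ and $h_1,f_1,h_3,f_3,\ldots$, as for the non-commutative harmonic oscillator \cite{hir13}. The diagonal elements are $2n+1\mp v$. The link from $h_n$ to $f_n$ is $\delta(2n+1)-\tilde\gamma$, and the link from $f_n$ to $h_{n+2}$ is $2u\sqrt{(n+1)(n+2)}$. The odd chain equals the even chain plus 2, plus a matrix of norm at most $2|\delta|+2(\sqrt6-\sqrt2)|u|<2$. The ground state is therefore even. Unless $\tilde\gamma=(4j+1)\delta$ for some integer $j\ge0$, no link of the even chain vanishes. An eigenvector is then fixed by its first entry, and the level is nondegenerate.

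Second, the ground state contains tail 2. Suppose that it does not. Then $|\psi(t)|\le C(1+|t|)^Ne^{-\sigma_2t^2/2}$ on the whole line, where $\sigma_2=1$ if $\delta=0$. The Fourier transform $\hat\psi$ obeys Eq.~\ref{EL} with $u\to-u$. This replaces $\bar\sigma$ by $1/\bar\sigma$, and for $\delta=0$ it makes $\chi$ imaginary. Hence $|\hat\psi(\tau)|\le C(1+|\tau|)^Ne^{-\tau^2/2\sigma_2}$ for suitable $C$ and $N$. By Hardy's theorem \cite{har33}, these two bounds force $\psi$ to be a polynomial times $e^{-\sigma_2t^2/2}$. For $\delta=0$ this contradicts the extra factor $e^{-|\chi t|}$ in tail 1.

For $\delta\ne0$, let the polynomial have degree $n$. The terms of order $t^{n+2}$ in Eq.~\ref{EL} make its leading coefficient proportional to $(1,r)$, with $r=r(\sigma_2)$. The terms of order $t^n$, multiplied by the left null vector $(1,-r)$, give
\begin{equation}
(1-r^2)E+(1+r^2)\tilde\gamma=d_n ,
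\end{equation}
where $d_n$ does not depend on $E$ or $\tilde\gamma$. For each $n$ at most two values of $\tilde\gamma$ can occur. Indeed $E(\tilde\gamma)$ is concave, so three such values would make it linear between them. The ground state at the middle value would then be a ground state at the outer values as well. Subtracting the two versions of Eq.~\ref{EL} would give $p\equiv0$ or $s\equiv0$, contrary to the form of the leading coefficient. Only countably many $\tilde\gamma$ are thus excluded.

Third, any other solution that decays at $+\infty$ and is independent of the ground state contains tail 4. The Wronskian of Eq.~\ref{EL} is a constant, nondegenerate, antisymmetric form $\omega$. We have $\omega(1,2)=\omega(1,3)=0$ because these products of tails tend to zero, and so $\omega(2,3)\ne0$. By the first step, the other solution cannot decay at $-\infty$. If it lacked tail 4 it would contain tail 3, and its Wronskian with the ground state would be nonzero. This is impossible for two solutions that both decay at $+\infty$.

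As $t_0\to-\infty$ we may therefore impose $s(t_0)=0$ on a combination of tails 2 and 4. For $\delta=0$ and $u\gamma<0$, Eq.~\ref{tail0} gives
\begin{equation}
W(t_0)\to-|\chi|w/u .
\end{equation}
Thus $G_c$ is finite, and it is positive if $u<0$. For $\delta\ne0$, Eq.~\ref{tail1} gives, with $r_j=r(\sigma_j)$,
\begin{equation}
\frac{W(t_0)}{|t_0|}\to a_p\,\frac{\sigma_1r_2-\sigma_2r_1}{r_1+r_2}
=-\frac{a_p\beta(\sigma_2-\sigma_1)}{\beta-a_p\bar\sigma}.
\end{equation}
Since $\beta^2-a_p^2\bar\sigma^2=4u\beta/a_s$, the last denominator has the sign of $u$. Hence $W\to+\infty$ for $u<0$ and $W\to-\infty$ for $u>0$. This completes the proof of (iv).

In particular, a specular facet with $u<0$ has $\Delta T>0$ for either sign of $\gamma$, apart from the countable exceptions when $\delta\ne0$. This includes $\gamma<0$, where the component that vanishes at the surface has the higher transition temperature. For this sign of $u$, the equality $H_{c_3}=H_{c_2}$ expected from the unmixed model, and reported numerically in Ref.~\cite{che95}, cannot be exact. Our argument uses nuclei far from the wall, however, and the excess may be very small.

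The sign of $u$ also separates the pairing symmetries. For an $E_1$ order parameter the suppressed component is the one normal to the facet, so the $\vec{a}$ and $\vec{a}^*$ facets have the same $u$. For an $E_2$ order parameter with the usual basis functions, the component proportional to $k_xk_y$ is suppressed on both \cite{bar95,che95}. It enters the gradient terms as the normal component on one facet and as the tangential component on the other, so the two facets have opposite $u$. By (iv), an $E_2$ model with $u\ne0$ and $\delta\ne0$ generically has an infinite threshold on one of these facets and a finite threshold on the other. An $E_1$ model has the same alternative on both.

In conclusion, for fields along $\vec{c}$ we have extended the theory of anisotropic order parameter suppression in UPt$_3$ to all orders in the gradient mixing. Without symmetry breaking the problem is solved exactly. Surface superconductivity generically requires a field above the threshold in Eq.~\ref{H0}, and for $u>0$ and $v\le v_*(u)$ it is absent even on a perfect surface. With symmetry breaking, mixing of the opposite sign produces surface superconductivity where suppression alone would forbid it. Measurements of $\Delta T(H)$ on the two kinds of prism facet, especially under pressure, would test these results.

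\end{document}
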